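\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\bf(\arabic*)}}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ehk}{e_{\mathrm{HK}}}

\title[Hilbert--Kunz multiplicities of plane curves]{Syzygy bundles, Frobenius instability and\\ Hilbert--Kunz multiplicities of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

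\begin{document}

\begin{abstract}
By a theorem of Trivedi, the Hilbert--Kunz multiplicity of a smooth plane curve of degree $d$ in characteristic $p$ has the form $3d/4+l^2/(4dp^{2s})$, where $0\le l\le d(d-3)$ and $s$ is the number of Frobenius pull-backs needed to destabilize the syzygy bundle. We study which of these values occur. For quartics we give the complete list in every characteristic: if $p$ is odd, every value allowed by Trivedi's theorem occurs. For every even $d\geq 4$ and every odd $p$ not dividing $d$, we show that the bound $l\le d(d-3)$ is attained for infinitely many $s$, and that more than a quarter of the allowed values of $l$ occur for these $s$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $X\subset\PP^2_k$ be a smooth curve of degree $d\ge4$, with homogeneous coordinate ring $R$ and absolute Frobenius morphism $F$. Its Hilbert--Kunz multiplicity is
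$$\ehk(X)=\lim_{e\to\infty}p^{-2e}\dim_k R/(x^{p^e},y^{p^e},z^{p^e}).$$
Brenner \cite{Br} and Trivedi \cite{Tr1} showed that this number is determined by the Frobenius pull-backs of the syzygy bundle
$$S_X=\ker\big((x,y,z):\cO_X^3\longrightarrow\cO_X(1)\big),$$
which is semi-stable of rank $2$. If all these pull-backs are semi-stable, then $\ehk(X)=3d/4$. Otherwise let $s\geq 1$ be minimal such that $F^{s*}S_X$ is unstable, let $N$ be the destabilizing subbundle, and put $l=2\deg N-\deg F^{s*}S_X$. We then say that $X$ has \emph{type} $(l,s)$. By \cite[Corollary 5.4]{Tr1} one has
\begin{equation}\label{eq:trivedi}
\ehk(X)=\frac{3d}{4}+\frac{l^2}{4dp^{2s}},\qquad 0<l\le d(d-3),\qquad l\equiv pd \pmod 2 .
\end{equation}
These are necessary conditions only, and they leave open the following.

\begin{problem}\label{prob}
Given $d$ and $p$, determine the Hilbert--Kunz multiplicities of smooth plane curves of degree $d$. In particular, is $s$ unbounded, and is the bound $l\le d(d-3)$ attained?
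\end{problem}

The first non-trivial degree is $d=4$. Here \eqref{eq:trivedi} leaves the candidates $3$, $3+1/p^{2s}$ and $3+1/(4p^{2s})$, a restriction which had been conjectured by Monsky (see \cite[Remark 5.7]{Tr1}). Monsky found the values $3+4^{-s}$, $s\geq 2$, in characteristic $2$ \cite{Mo1}, and the values $3+9^{-s}$, $s\geq 1$, in characteristic $3$ \cite{Mo2}; see also \cite[Theorems 5.8 and 5.9]{Tr1}. For $p>3$ he gave an algorithm, based on iterating a rational function, which computes the multiplicity of a given quartic $z^4=f(x,y)$. In arbitrary degree the multiplicity is known for Fermat curves and other trinomials \cite{HM,Mo4,Tr2}. These attain $l=d(d-3)$ for $p$ in certain congruence classes, but they give only finitely many values for each $d$ and $p$.

Our first result solves Problem \ref{prob} for quartics.

\begin{theorem}\label{th:A}
If $p$ is odd, there are smooth plane quartics of types $(4,s)$ and $(2,s)$ for every $s\ge1$, and the set of Hilbert--Kunz multiplicities of smooth plane quartics over $k$ is
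$$\{3\}\ \cup\ \Big\{3+\frac1{p^{2s}}:s\ge1\Big\}\ \cup\ \Big\{3+\frac1{4p^{2s}}:s\ge1\Big\}.$$
If $p=2$, this set is $\{3\}\cup\{3+4^{-s}:s\ge2\}$.
\end{theorem}

For $p=2$ the list is essentially contained in \cite{Mo1,Tr1}. Our second result answers the two questions at the end of Problem \ref{prob} in even degree prime to $p$.

\begin{theorem}\label{th:B}
Let $d\ge4$ be even and prime to $p$. Let $s$ be sufficiently large and such that $p^s\equiv\pm1\pmod d$. Then for all integers $i,j\ge0$ with
$$l=d(d-3)-2id-2j(d-1)>0$$
there is a smooth curve $z^d=f(x,y)$ of type $(l,s)$.
\end{theorem}

This accounts for $d(d-2)/8$ of the $d(d-3)/2$ values of $l$ allowed by \eqref{eq:trivedi}, including the largest. We also show that $s$ is unbounded when $d$ is even and $p$ is an odd divisor of $d$ (Corollary \ref{cor:even}). We do not obtain the full list for any $d\geq5$, and we do not treat odd degrees.

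The curves we use are covers of $\PP^1$ on which $S_X$ comes from a parabolic bundle with four marked points $0,\infty,1,\lambda$. Such a bundle is described by a cross-ratio, on which Frobenius acts through a rational function, and it becomes unstable when a certain determinant vanishes. This set-up (Sections 2 and 3) is a geometric form of Monsky's iteration and of the theory of syzygy gaps \cite{Mo2,Mo3,Te}. The difficulty is to find a zero of the $s$-th determinant at which no earlier pull-back is unstable, a question analogous to the existence of primitive divisors in a dynamical sequence \cite{IS}. We do this by counting. The cross-ratio enters the determinant only through its $p$-th power, which has derivative zero, and this controls the multiplicities of the zeros. The count is carried out for quartics in Section 4 and for even degree in Section 6. Smaller values of $l$ are then obtained from dimension estimates in Sections 5 and 7.

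\section{Preliminaries on syzygy bundles}

The \emph{gap} of a rank-$1$ subsheaf $N$ of a rank-$2$ bundle $G$ on a smooth projective curve is $2\deg N-\deg G$. An unstable $G$ has exactly one subbundle of positive gap. We write $G\sim G'$ if $G'$ is isomorphic to the twist of $G$ by a line bundle.

Let $P_1,\dots,P_r$ be distinct points of the projective line with coordinate $u$. Let $t\in\mathbb Q_{\ge0}^r$ and $c\in(\PP^1)^r$. We view each $c_i$ as a line in $k^2$, the vector $(A,B)$ spanning the line $A/B$. Let $\pi:X\to\PP^1$ be a finite separable map from a smooth projective curve such that the divisors $t_i\pi^*P_i$ are integral. We define
$$E(t,c)\subset\cO_X^2$$
to be the subsheaf of sections whose restriction to $t_i\pi^*P_i$ lies in $c_i$ for all $i$. Its degree is $-\deg\pi\sum t_i$. A look at local bases shows that
\begin{equation}\label{eq:frob}
F^*E(t,c)=E(pt,c^p).
\end{equation}

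For a morphism $\varphi:\PP^1\to\PP^1$, possibly constant, let $e_i=e_i(\varphi)\in\mathbb N\cup\{\infty\}$ be the multiplicity of $P_i$ in $\varphi^{-1}(c_i)$. Put
$$\gamma_{t,c}(\varphi)=-2\deg\varphi+\sum_i\big(2\min(e_i,t_i)-t_i\big).$$
The subbundle $N_\varphi=E(t,c)\cap\pi^*\varphi^*\cO(-1)$ has degree $-\deg\pi\,(\deg\varphi+\sum\max(t_i-e_i,0))$. Its gap is therefore $\deg\pi\cdot\gamma_{t,c}(\varphi)$.

Part (3) of the next lemma is the argument of \cite{Mo3}.

\begin{lemma}\label{le:gap}
The following assertions hold.
\begin{enumerate}
\item $E(t,c)$ is unstable if and only if $\gamma_{t,c}(\varphi)>0$ for some $\varphi$.
\item If $E(t,c)$ is semi-stable and $\gamma_{pt,c^p}(\varphi)>0$, then $\varphi$ is non-constant and separable.
\item If $\varphi$ is non-constant and separable, then $\rho(\varphi):=2\deg\varphi-2-\sum(e_i-1)\geq 0$ and
\begin{equation}\label{eq:RH}
\gamma_{t,c}(\varphi)=r-2-\sum_i|e_i-t_i|-\rho(\varphi).
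\end{equation}
If $\rho(\varphi)=0$, then $\varphi$ is unramified away from the $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may replace $\pi$ by its Galois closure. A destabilizing subbundle is then Galois invariant. So its generic fibre is defined over $k(u)$, and it is some $N_\varphi$. For (2), a constant or inseparable map has the form $\psi^p$, and $\gamma_{pt,c^p}(\psi^p)=p\gamma_{t,c}(\psi)\leq 0$. Assertion (3) follows from the Riemann--Hurwitz formula and the identity $2\min(e,t)-t-e=-|e-t|$.
\end{proof}

Put $U=\PP^1\setminus\{0,1,\infty\}$ and $c(Y)=(0,\infty,1,Y)$.

\begin{lemma}\label{le:syz}
The following plane curves $X$ of degree $d$ are smooth, and their syzygy bundles are as stated.
\begin{enumerate}
\item Let $p\nmid d$ and let $X$ be $z^d=f(x,y)$, where $f$ has distinct zeros $P_1,\dots,P_d$. For $\pi=(x:y)$ one has $S_X\simeq E\big((\frac1d,\dots,\frac1d),(P_1,\dots,P_d)\big)$.
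\item Let $p\nmid d=2m$ and let $X$ be $z^d=(x^m-y^m)(x^m-\lambda y^m)$ with $\lambda\in U$. Put $n=d$. For $\pi=(x^m:y^m)$, which has degree $mn$, and the points $(0,\infty,1,\lambda)$ one has
$$S_X\sim E\big(\tfrac1n(2,2,1,1),\,c(1)\big).$$
\item Let $p$ be an odd divisor of $d=2m+2$ and put $n=d-1$. The conclusion of {\bf(2)} also holds for $z^n\ell(x,y)=xy(x^m-y^m)(x^m-\lambda y^m)$, where $\ell$ is a linear form not dividing the right-hand side.
\end{enumerate}
\end{lemma}

\begin{proof}
Smoothness follows from the Jacobian criterion. In (1) send a syzygy $(A,B,C)$ to $(-B,A)$. The image is defined by the vanishing of $Ax+By$ on $\operatorname{div}z=\frac1d\sum\pi^*P_i$, as required.

In (2) and (3) the map $(A,B,C)\mapsto(Ax,-By)$ identifies $S_X(-1)$ with the sheaf of pairs $(v_1,v_2)\in\cO_X^2$ such that $v_1$, $v_2$ and $v_1-v_2$ vanish on $\operatorname{div}x$, $\operatorname{div}y$ and $\operatorname{div}z$ respectively. In (2) these divisors are $\frac2n\pi^*0$, $\frac2n\pi^*\infty$ and $\frac1n(\pi^*1+\pi^*\lambda)$. In (3) they are
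$$O+nQ_1,\qquad O+nQ_2,\qquad Q_1+Q_2+\tfrac1n(\pi^*1+\pi^*\lambda),$$
where $O=(0:0:1)$, $\pi^*0=mnQ_1$ and $\pi^*\infty=mnQ_2$. We twist by $O+Q_1+Q_2$ and use $n-1=2m$.
\end{proof}

\section{Bundles attached to four points}

In this section $(P_1,\dots,P_4)=(0,\infty,1,\lambda)$ with $\lambda\in U$. A quadruple $c$ is \emph{admissible} if no three of its entries coincide. It then has a cross-ratio $[c]\in\PP^1$, normalized by $[c(Y)]=Y$. Thus $[c]=0$ if $c_1=c_4$ or $c_2=c_3$, and $[c]=\infty$ if $c_2=c_4$ or $c_1=c_3$.

Let $\ba=(a_1,\dots,a_4)\in\mathbb N^4$ have even sum $2\nu$, and let $M=E(\ba,c)$, formed on $\PP^1$ itself. We call $M$ \emph{balanced} if $M\simeq\cO(-\nu)^2$, that is, if $H^0(M(\nu-1))=0$. For $c=c(Y)$ this space consists of the pairs $(A,B)$ of sections of $\cO(\nu-1)$ such that
$$A,\qquad B,\qquad A-B,\qquad A-YB$$
vanish to order at least $a_1,a_2,a_3,a_4$ at $0,\infty,1,\lambda$ respectively. Written in terms of Taylor coefficients, these are $2\nu$ linear equations in $2\nu$ unknowns. We denote their determinant by $\tau_\ba(Y,\lambda)$. It is a polynomial of degree at most $a_4$ in $Y$.

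Choose signs $\eps_i=\pm1$ with $a_i+\eps_i\ge0$. Near $P_i$ the bundle $M$ has a basis $v_i,\ \xi^{a_i}v_i'$, where $\xi$ is a local parameter, $v_i$ spans $c_i$, and $v_i'\in k^2\setminus c_i$. Let $L_i\subset M|_{P_i}$ be the line spanned by the first vector if $\eps_i=1$, and by the second if $\eps_i=-1$. It does not depend on the choices. Suppose that $H^1(M(\nu))=0$, so that $H=H^0(M(\nu))$ has dimension $2$, and suppose that the evaluation maps
$$f_i:H\longrightarrow (M|_{P_i}/L_i)\otimes\cO(\nu)|_{P_i}$$
are non-zero. Both conditions hold if $M$ is balanced. The lines $c_i'=\ker f_i$ then form a new quadruple $c'$, well defined up to $\mathrm{PGL}_2$. We write $\one_i$ for the $i$-th unit vector.

\begin{lemma}\label{le:red}
Suppose that $M$ is balanced. Then for rational $w\in[0,1]^4$ one has
$$E(\ba+\eps w,c)\sim E(w,c'),$$
where $\eps w=(\eps_iw_i)_i$. In particular, for $i\neq j$ one has $c'_i\ne c'_j$ if and only if $E(\ba+\eps_i\one_i+\eps_j\one_j,c)$ is balanced.
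\end{lemma}

\begin{proof}
Twist the left-hand side by $-w_i\pi^*P_i$ for each $i$ with $\eps_i=-1$. The local bases show that the result is the sheaf of sections of $\pi^*M$ which lie in $L_i$ along $w_i\pi^*P_i$ for all $i$. Since $M(\nu)=H\otimes\cO$, this is a twist of $E(w,c')$. For the last assertion take $w=\one_i+\one_j$.
\end{proof}

For the rest of this section we assume that $\ba=(b,b,a,a)$, $\eps_1=\eps_2$ and $\eps_3=\eps_4$.

\begin{lemma}\label{le:special}
The following assertions hold.
\begin{enumerate}
\item As a polynomial in $Y$, one has $\tau_\ba=\pm Y^a+\dots\pm\lambda^{ab}$.
\item The cross-ratio $V(Y,\lambda)=[c(Y)']$ is a well-defined rational function, and it is not constant in $Y$.
\item If $a=b$ and $c$ is admissible with two equal entries, then $M$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(1)} For $Y=0$ and for $Y=\infty$ the system is block triangular. The blocks are the confluent Vandermonde matrices of the pairs of points $\{0,\lambda\}$, $\{\infty,1\}$ in the first case, and $\{0,1\}$, $\{\infty,\lambda\}$ in the second.

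{\bf(2)} Let $Y\in\{0,\infty\}$. By (1), $M$ is balanced. The constant map $\varphi=Y$ gives a subbundle of degree $-\nu$, hence a line in $H$. This line equals $c_i'$ exactly when $c_i=Y$ and $\eps_i=1$, or $c_i\ne Y$ and $\eps_i=-1$. This happens for one $i\in\{1,2\}$ and one $i\in\{3,4\}$. So $c'$ is admissible, and $V$ is regular along $Y=0$ and $Y=\infty$. Listing the cases, we find that $(V(0,\lambda),V(\infty,\lambda))$ is $(0,\infty)$ if $\eps_1=\eps_3$, and $(\infty,0)$ otherwise.

{\bf(3)} Suppose $c_i=c_j$ and let $v\in H^0(M(2a-1))$. Then $v\wedge v_i$ has $2a$ zeros, so $v=gv_i$ for a section $g$ of $\cO(2a-1)$. The other two points impose $2a$ zeros on $g$, so $v=0$.
\end{proof}

The next proposition is the basis of both counting arguments.

\begin{proposition}\label{pr:simple}
Suppose $a,b\ge1$ and $a+b\le p$. Let $Y_0,\lambda_0\in U$ satisfy $\tau_\ba(Y_0,\lambda_0)=0$. Then
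\begin{enumerate}
\item for $c=c(Y_0)$ there is a separable map $\varphi$ with $e_i(\varphi)=a_i$ for all $i$ and $\rho(\varphi)=0$;
\item one has $\frac{\partial\tau_\ba}{\partial\lambda}(Y_0,\lambda_0)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf(1)} A non-zero section of $M(\nu-1)$ defines a map $\varphi$ of degree at most $\nu-1<p$ with $\gamma_{\ba,c}(\varphi)\ge2$. Since the $c_i$ are distinct, constant maps have $\gamma_{\ba,c}<0$. So $\varphi$ is non-constant and separable, and \eqref{eq:RH} gives $e_i=a_i$ and $\rho(\varphi)=0$.

{\bf(2)} By (1), $\deg\varphi=\nu-1$ and $M\simeq\cO(1-\nu)\oplus\cO(-1-\nu)$. So our linear system has corank $1$. If the derivative vanished, its solution would therefore lift to $k[\delta]/(\delta^2)$, with $\lambda=\lambda_0+\delta$ and $Y=Y_0$. We would get a deformation of $\varphi$, given by some $\psi\in H^0(\varphi^*T_{\PP^1})$. In coordinates in which $P_i$ and $c_i$ are finite it satisfies
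$$\varphi+\delta\psi-c_i\equiv0\pmod{(u-P_i-\delta\dot P_i)^{a_i}},\qquad \dot P_1=\dot P_2=\dot P_3=0,\quad\dot P_4\ne0 .$$
Consider the rational vector field $(d\varphi)^{-1}\psi$. It is regular away from the $P_i$, because $\varphi$ is unramified there. As $e_i=a_i$ is prime to $p$, the congruence shows that it is regular at $P_i$ with value $-\dot P_i$. So it is a non-zero vector field on $\PP^1$ with three zeros, which is impossible.
\end{proof}

\section{Existence of quartics of type $(4,s)$}

\begin{theorem}\label{th:4s}
Let $p$ be odd and $s\ge1$. Then there is $\lambda\in U$ such that the quartic
$$X_\lambda:\ z^4=xy(x-y)(x-\lambda y)$$
has type $(4,s)$.
\end{theorem}

For $p=3$ this is Monsky's theorem: if $\lambda\in U$ has degree $s$ over $\mathbb F_3$, then $\ehk(X_\lambda)=3+9^{-s}$ (\cite{Mo2}, \cite[Theorem 5.9]{Tr1}). So we assume $p\ge5$. We need two lemmas. The degree of a rational function means its degree as a map to $\PP^1$.

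\begin{lemma}\label{le:count}
Let $1\le a\le p/2$, let $\ba=(a,a,a,a)$, and let $c:U\to(\PP^1)^4$ be a morphism with admissible values. Let $h$ be the degree of $\eta=[c]$. Then the set of $\lambda\in U$ for which $E(\ba,c(\lambda)^p)$ is not balanced is finite, with at least $a(ph-2a)$ elements.
\end{lemma}

\begin{proof}
Let $c_4=Y$ and $P_4=\lambda$ range over all of $\PP^1$. The last $a$ equations defining $\tau_\ba$ take values in the exterior tensor product of $\cO(1)$ with the bundle of $(a-1)$-jets of $\cO(2a-1)$. The latter has rank $a$ and degree $a^2$. So $\tau_\ba$ is a form of bidegree $(a,a^2)$ on $\PP^1\times\PP^1$. Its restriction to the graph $Y=\eta(\lambda)^p$ is a section of a line bundle of degree $aph+a^2$.

By Lemma \ref{le:special}(3), the set in question is the zero set in $U$ of this section, and $\eta$ takes values in $U$ on it. Since $\eta^p$ has derivative zero, Proposition \ref{pr:simple}(2) shows that these zeros are simple. It is therefore enough to prove that the section vanishes to order at most $a^2$ at each of $0,1,\infty$. The projective transformations permuting these three points are defined over $\mathbb F_p$, so by symmetry we need only consider $\lambda=0$.

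Suppose first that $\eta(0)\ne0$. At $\lambda=0$ the conditions at $P_1$ and $P_4$ say that $u^a$ divides both $A$ and $B$. The condition at $\infty$ then gives $B=0$, and the condition at $1$ gives $A=0$. So the order is $0$.

Suppose now that $\eta(0)=0$. Let $T(Y,\lambda)$ be the matrix of the system. Then $T(\eta^p,\lambda)\equiv T(0,\lambda)$ modulo $\lambda^p$. The matrix $T(0,\lambda)$ is block triangular with one invertible block, and over $k[[\lambda]]$ its cokernel is
$$k[[\lambda]][u]/(u^a,(u-\lambda)^a).$$
This module is killed by $\lambda^{2a-1}$, so $\lambda^{2a-1}T(0,\lambda)^{-1}$ has entries in $k[[\lambda]]$. As $2a-1<p$, we get $T(\eta^p,\lambda)=T(0,\lambda)(1+O(\lambda))$. By Lemma \ref{le:special}(1) the order is $a^2$.
\end{proof}

Now write $p=4a+\eps$ with $\eps=\pm1$. Put $\ba=(a,a,a,a)$ and $w=(\frac14,\frac14,\frac14,\frac14)$, and take all signs $\eps_i$ equal to $\eps$, so that $pw=\ba+\eps w$. We use the cover $\pi=(x:y):X_\lambda\to\PP^1$. By Lemma \ref{le:gap}(1), $E(w,c)$ is semi-stable if and only if $c$ is admissible.

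\begin{lemma}\label{le:step}
Let $c$ be admissible and let $M=E(\ba,c^p)$. Then the quadruple $\tilde c=(c^p)'$ is defined and admissible. Moreover:
\begin{enumerate}
\item if $M$ is balanced, then $F^*E(w,c)\sim E(w,\tilde c)$, and this bundle is semi-stable;
\item if $M$ is not balanced, then $F^*E(w,c)$ has a subbundle of gap $4$, and $[\tilde c]=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\gamma_{pw,c^p}(\varphi)>0$. By Lemma \ref{le:gap}, $\varphi$ is separable and
$$\sum|e_i-p/4|+\rho(\varphi)<2 .$$
The term $|e_i-p/4|$ equals $\frac14$ if $e_i=a$, equals $\frac34$ if $e_i=a+\eps$, and is at least $\frac54$ otherwise. Since $\rho(\varphi)\equiv\sum e_i\pmod 2$, the only possibility is $e_i=a$ for all $i$ and $\rho(\varphi)=0$. Then $\gamma_{pw,c^p}(\varphi)=1$ and $\gamma_{\ba,c^p}(\varphi)=2$, so $M$ is not balanced. Together with \eqref{eq:frob} and Lemma \ref{le:red}, this proves (1) and shows that $\tilde c$ is admissible in that case.

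If $M$ is not balanced, some $\varphi$ has $\gamma_{\ba,c^p}(\varphi)\ge2$, and hence $\gamma_{pw,c^p}(\varphi)\ge1$. So $\varphi$ is as above, and it gives a subbundle of gap $4$. Moreover $M(2a)\simeq\cO(1)\oplus\cO(-1)$, with first summand $N_\varphi(2a)$. Thus $H^1(M(2a))=0$ and $H=H^0(\cO(1))$. Since $e_i=a$, the subbundle $N_\varphi\subset M$ is generated near $P_i$ by $v_i+g\,\xi^av_i'$ with $g$ a unit. So its fibre differs from $L_i$. Hence $\tilde c_i$ is the line of sections of $\cO(1)$ vanishing at $P_i$, and $[\tilde c]=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4s}]
In both cases of Lemma \ref{le:step} we have $H^1(M(2a))=0$. So the construction $c\mapsto\tilde c$ works in families over $U$, the spaces $H$ forming a vector bundle on $U$, which is necessarily trivial. Starting from $c^0=(0,\infty,1,\lambda)$ and iterating, we obtain morphisms $c^j:U\to(\PP^1)^4$ with admissible values. Let $\eta_j=[c^j]$ and $h_j=\deg\eta_j$.

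For $j\ge1$ let $Z_j\subset U$ be the set of $\lambda$ for which $c^{j-1}(\lambda)$ falls under case (2) of Lemma \ref{le:step}, and let $n_j=|Z_j|$. By Lemmas \ref{le:syz}(1) and \ref{le:step}, the curve $X_\lambda$ has type $(4,s)$ for every
$$\lambda\in Z_s\setminus(Z_1\cup\dots\cup Z_{s-1}).$$
So it suffices to show that $n_s>n_1+\dots+n_{s-1}$. By Lemma \ref{le:count}, $n_j$ is finite and
\begin{equation}\label{eq:lower}
n_j\ge a(ph_{j-1}-2a).
\end{equation}

We claim that $\eta_j$ is not the identity map for $j\ge1$. Suppose it were. Then for every $\lambda$ there would be a map of degree $1$ sending each $P_i$ to $c^j_i$, so $E((1,1,1,1),c^j)$ would not be balanced. By Lemma \ref{le:red}, the bundle $E(\ba+\eps(1,1,1,1),(c^{j-1})^p)$ would not be balanced for any $\lambda\notin Z_j$. As $1\le a+\eps\le p/2$, this contradicts the finiteness in Lemma \ref{le:count}.

By Lemma \ref{le:step}(2) every point of $Z_j$ is a fixed point of $\eta_j$. So the claim gives $n_j\le h_j+1$. Now $h_0=1$, and \eqref{eq:lower} gives $n_1\ge a(p-2a)=(p^2-1)/8\ge3$. If $n_j\ge3$, then \eqref{eq:lower} and the inequality $2a\le p-2$ give
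$$n_{j+1}\ge p(n_j-1)-(p-2)\ge5n_j-8>2n_j .$$
The required inequality follows by induction.
\end{proof}

\section{Quot-schemes and the remaining quartics}

In this section $p$ is arbitrary. We compare the expected dimension of a Quot-scheme with the dimension of its degenerate loci, as is done for Frobenius direct images in \cite[\S5]{JP}. The upper bound is a characteristic $p$ version of the argument used for isomonodromic deformations in \cite{BHH}.

\begin{proposition}\label{pr:quot}
Let $s\geq1$. If there is a smooth quartic of type $(4,s)$, then there is one of type $(2,s)$. If there is one of type $(2,s)$, then there is one with $\ehk=3$.
\end{proposition}

\begin{proof}
Let $B\subset\PP^{14}$ be the open set of smooth quartics $X$ for which $F^{(s-1)*}S_X$ is semi-stable. Let $\cX\to B$ be the universal curve, and let $G$ be the pull-back of the universal syzygy bundle by the $s$-th power of the absolute Frobenius of $\cX$. For even $l$, let $Q_l$ be the relative Quot-scheme of rank-$1$ subsheaves $N\subset G|_X$ of gap $l$. Let $Q_l^\circ$ be the open subset where $N$ is a subbundle. By the standard estimate from deformation theory, every component of $Q_l$ has dimension at least
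$$\dim B+\chi(N^{-1}\otimes G|_X/N)=12-l .$$

We claim that $\dim Q_l^\circ\le12-l$ when $l>0$. By uniqueness of the destabilizing subbundle, $Q_l^\circ\to B$ is injective. Let $T\subset B$ be a smooth irreducible locally closed subvariety contained in its image. After shrinking $T$, the destabilizing subbundles form a subbundle $N$ of $G$ on $\cX_T$ \cite[Theorem 2.3.2]{HL}. Being a Frobenius pull-back, $G|_{\cX_T}$ has a canonical connection over $k$. Its second fundamental form is a linear map
$$T_{\cX_T}\longrightarrow N^{-1}\otimes G/N .$$
On a fibre $X$, the restriction of this map to $T_X$ is non-zero. Otherwise $N|_X$ would descend by Cartier's theorem \cite[Theorem 5.1]{Ka} and destabilize $F^{(s-1)*}S_X$. So the target restricts to $T_X(D)$, with $D$ effective of degree $4-l$, and the inclusion $T_X\to T_X(D)$ extends to $T_{\cX_T}|_X$. It follows that the Kodaira--Spencer map of $T$ takes values in
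$$\ker\big(H^1(T_X)\to H^1(T_X(D))\big),$$
which has dimension at most $4-l$. The kernel of the Kodaira--Spencer map of $B$ is the image of $H^0(T_{\PP^2}|_X)$, and this space has dimension $8$ by the Euler sequence. Hence $\dim T\le12-l$, which proves the claim.

Now let $l\in\{2,4\}$ and suppose $Q_l^\circ\ne\emptyset$. Twisting a subbundle down by a point shows that $Q_{l-2}$ is non-empty, so $\dim Q_{l-2}\geq 14-l$. By the claim, the points of $Q_{l-2}$ at which $N$ has colength $i\ge1$ in its saturation form a set of dimension at most
$$12-(l-2+2i)+i<14-l .$$
Hence $Q^\circ_{l-2}\ne\emptyset$. For $l=4$ this gives a quartic of type $(2,s)$. For $l=2$ it gives a quartic for which $F^{s*}S_X$ is an extension of two line bundles of the same degree. All Frobenius pull-backs of such a bundle are semi-stable, so $\ehk(X)=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
For odd $p$ we combine \eqref{eq:trivedi}, Theorem \ref{th:4s} and Proposition \ref{pr:quot}.

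For $p=2$ the candidates are $3$ and $3+4^{-s}$ with $s\ge1$. Those with $s\ge2$ are attained by Monsky's smooth quartics (\cite{Mo1}, \cite[Theorem 5.8]{Tr1}), and Proposition \ref{pr:quot} then gives the value $3$. The value $3+\frac14$ would require type $(4,1)$. The globally generated bundle $F^*S_X^\vee$ would then have a quotient line bundle of degree $2$, which is impossible because $X$ is not hyperelliptic.
\end{proof}

\begin{remark}
A singular irreducible quartic has Hilbert--Kunz multiplicity $3$ if it has a double point, and $13/4$ if it has a triple point \cite[Remark 5.7]{Tr1}. So adding $13/4$ to the sets of Theorem \ref{th:A} gives the list for all irreducible quartics.
\end{remark}

\section{The bound $l\le d(d-3)$ is attained when $d$ is even}

Here $p$ is odd, $n\ge4$ is prime to $p$, and $w=\frac1n(2,2,1,1)$. The marked points are again $(0,\infty,1,\lambda)$.

\begin{theorem}\label{th:four}
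Let $s$ be sufficiently large and such that $p^s\equiv\pm1\pmod n$. Then there is $\lambda\in U$ such that $E(p^{s-1}w,c(1))$ is semi-stable and $E(p^sw,c(1))$ has a subbundle of gap $(2-\frac6n)\deg\pi$.
\end{theorem}

Together with \eqref{eq:frob} and Lemma \ref{le:syz}(2),(3), this gives the following.

\begin{corollary}\label{cor:even}
Let $p$ be odd, let $d\ge4$ be even, and let $s$ be sufficiently large.
\begin{enumerate}
\item If $p^s\equiv\pm1\pmod d$, there is a smooth curve $z^d=f(x,y)$ of type $(d(d-3),s)$.
\item If $p\mid d$ and $p^s\equiv\pm1\pmod{d-1}$, there is a smooth plane curve of degree $d$ and type $((d-2)(d-4),s)$.
\end{enumerate}
In particular, smooth plane curves of degree $d$ have infinitely many Hilbert--Kunz multiplicities.
\end{corollary}

To start the iteration we need a cross-ratio of large degree.

\begin{lemma}\label{le:start}
Let $q=an+1$ be a power of $p$, with $a\ge1$. There is $\eta\in k(\lambda)$ of degree at least $a$ such that $E(qw,c(1))\sim E(w,c(\eta(\lambda)))$ for all but finitely many $\lambda$.
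\end{lemma}

\begin{proof}
We have $qw=\ba+w$ with $\ba=(2a,2a,a,a)$, so $\nu=3a$ and all signs are $+1$. The space $H$ consists of the pairs $(u^{2a}A_1,B)$ with
\begin{equation}\label{eq:G}
u^{2a}A_1-B=(u-1)^a(u-\lambda)^aG,\qquad \deg A_1,\ \deg B,\ \deg G\le a .
\end{equation}
Thus $H$ is the space of polynomials $G$ of degree at most $a$ for which the right-hand side has no term $u^i$ with $a<i<2a$. Similarly $H^0(M(\nu-1))$ is the space of $G$ of degree less than $a$ for which it has no term $u^i$ with $a\le i<2a$. The latter system has only the trivial solution at $\lambda=0$. So $M$ is balanced for almost all $\lambda$, and the solutions of the former system form a free module of rank $2$ over the local ring at $\lambda=0$.

Up to non-zero factors, $f_1$ and $f_2$ are the coefficients of $u^{2a}$ and $u^a$ in \eqref{eq:G}, while $f_3=G(1)$ and $f_4=G(\lambda)$. At $\lambda=0$ we have $f_2=\pm f_4\ne0$. Their kernel is spanned by $G=u^a$, on which $f_1$ and $f_3$ do not vanish. So $c(1)'$ is admissible for almost all $\lambda$, and in its cross-ratio
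$$\eta=\pm\frac{(f_1\wedge f_4)(f_2\wedge f_3)}{(f_2\wedge f_4)(f_1\wedge f_3)}$$
the numerator is a unit at $\lambda=0$.

Let $G$ generate $\ker f_2$ over the local ring, and let $\mathfrak m=(u,\lambda)$. Then $\deg B<a$, so $B$ is the remainder of $u^{2a}A_1$ on division by the homogeneous polynomial $(u-\lambda)^a$. Hence $B\in\mathfrak m^{2a}$. By \eqref{eq:G} we get $G\in\mathfrak m^a$, so $\lambda^a$ divides $G(\lambda)$. Therefore $1/\eta$ vanishes to order at least $a$ at $\lambda=0$.

Finally, inversion on the source and on the target exchanges the indices $1$ and $2$ and replaces $\lambda$ by $1/\lambda$. Hence $\eta(1/\lambda)=1/\eta(\lambda)$, and $\eta$ is not the constant $\infty$. So $\deg\eta\ge a$, and we conclude by Lemma \ref{le:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
All implied constants below are independent of $j$ and $s$.

\smallskip
\emph{Step 1: the iteration.} Let $\alpha_j$ and $\beta_j$ be the distances from $p^j/n$ and $2p^j/n$ to the nearest integer, and put $w^j=(\beta_j,\beta_j,\alpha_j,\alpha_j)$. Then $\frac1n\le\alpha_j<\frac12$ and $\frac1n\le\beta_j\le\frac12$. We write
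$$pw^j=\ba^j+\eps^jw^{j+1},\qquad\ba^j=(b_j,b_j,a_j,a_j),\qquad\eps^j_1=\eps^j_2,\quad\eps_3^j=\eps_4^j,$$
with data periodic in $j$. Note that $a_j\le\frac{p-1}2$ and $b_j\le\frac{p+1}2$. Let $V_j(Y,\lambda)$ be the function of Lemma \ref{le:special}(2), and let $\delta_j\ge1$ be its degree in $Y$.

Let $\Theta_j(Y,\lambda)$ be the product of $\tau_{\ba^j}$ and the six determinants attached to the vectors $\ba^j+\eps^j_i\one_i+\eps^j_{i'}\one_{i'}$ with $i<i'$. It is non-zero by Lemmas \ref{le:red} and \ref{le:special}. Each of the seven factors has degree at most $a_j+1<p$ in $Y$. Hence the roots of $\Theta_j$ are separable over $k(\lambda)$. By \eqref{eq:frob} and Lemma \ref{le:red}, for $\eta,\lambda\in U$ with $\Theta_j(\eta^p,\lambda)\ne0$ we have
\begin{equation}\label{eq:iter}
V_j(\eta^p,\lambda)\in U\qquad\text{and}\qquad F^*E(w^j,c(\eta))\sim E\big(w^{j+1},c(V_j(\eta^p,\lambda))\big).
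\end{equation}

By the usual height estimate for rational maps, there is a constant $\kappa$ such that
$$|\deg V_j(\eta^p,\lambda)-p\delta_j\deg\eta|\le\kappa$$
for all $j$ and all $\eta\in k(\lambda)$. Choose $j_0$ with $p^{j_0}\equiv1\pmod n$, and let $\eta_{j_0}$ be the function of Lemma \ref{le:start}. We take $j_0$ so large that $\deg\eta_{j_0}$ exceeds $\kappa+1$ and the degrees of all roots in $k(\lambda)$ of the $\Theta_j$. For $j\ge j_0$ put
$$\eta_{j+1}=V_j(\eta_j^p,\lambda),\qquad D_j=\prod_{j_0\le i<j}p\delta_i .$$
Then $D_{j+1}\ge3D_j$, the degrees of the $\eta_j$ increase, and $D_j\le\deg\eta_j=O(D_j)$. In particular $\Theta_j(\eta_j^p,\lambda)$ is not identically zero.

Let $U'\subset U$ be a cofinite set such that all $V_j$ define morphisms $\PP^1\times U'\to\PP^1$, no $\Theta_j(\,\cdot\,,\lambda)$ with $\lambda\in U'$ vanishes identically, $\eta_{j_0}(U')\subset U$, and the conclusion of Lemma \ref{le:start} holds on $U'$. The sets
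$$B_j=\{\lambda\in U':\eta_j(\lambda)\ne\infty,\ \Theta_j(\eta_j(\lambda)^p,\lambda)=0\}$$
satisfy $|B_j|=O(D_j)$.

Put $J=s-1$ and suppose that $\lambda\in U'$ lies in none of $B_{j_0},\dots,B_{J-1}$. By \eqref{eq:iter} and induction,
\begin{equation}\label{eq:good}
\eta_J(\lambda)\in U\qquad\text{and}\qquad E(p^Jw,c(1))\sim E(w^J,c(\eta_J(\lambda))).
\end{equation}
This bundle is semi-stable by Lemma \ref{le:gap}(1). Indeed, constant maps have $\gamma\le-2\min(\alpha_J,\beta_J)$, and non-constant maps have $\gamma\le-2+2\alpha_J+2\beta_J<0$.

\smallskip
\emph{Step 2: the last determinant has many zeros.} Since $p^s\equiv\pm1\pmod n$ we have $w^s=w$. Hence $a_J\ge(p-1)/n>0$ and $b_J\ge(p-2)/n>0$. Also $a_J+b_J\le p$, so Proposition \ref{pr:simple} applies to $\tau=\tau_{\ba^J}$.

By Lemma \ref{le:special}(1), $\tau$ has an irreducible factor $\sigma$ which is monic in $Y$ and involves $\lambda$. Let $C$ be the smooth projective model of the curve $\sigma=0$. Only finitely many such curves occur as $s$ varies. The function $Y$ is non-constant on $C$, so $\partial\tau/\partial\lambda$ is non-zero on $C$ by Proposition \ref{pr:simple}(2). If $dY$ vanished on $C$, then the relation $d\tau=0$ would give $d\lambda=0$. This is impossible, since $Y$ and $\lambda$ generate $k(C)$. Thus
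\begin{equation}\label{eq:dY}
dY\ne0\quad\text{on }C.
\end{equation}

The function $Y-\eta_J(\lambda)^p$ on $C$ has degree at least $pD_J-O(1)$, and its differential is $dY$. So each of its zeros has multiplicity at most $1+\operatorname{ord}dY$, and it has at least $pD_J-O(1)$ distinct zeros. As $\lambda$ has degree less than $p$ on $C$, the set
$$Z=\{\lambda\in U':\eta_J(\lambda)\ne\infty,\ \sigma(\eta_J(\lambda)^p,\lambda)=0\}$$
satisfies $|Z|\ge D_J-O(1)$.

\smallskip
\emph{Step 3: few of these zeros lie in an earlier $B_j$.} We show that
\begin{equation}\label{eq:old}
|Z\cap B_j|=O(D_J/D_j)\qquad\text{for } j_0\le j<J .
\end{equation}
Let $\Gamma$ be the smooth projective model of an irreducible component of $\Theta_j=0$ which dominates the $\lambda$-line. There are finitely many such curves, and $\lambda:\Gamma\to\PP^1$ is separable by Step 1. Define maps $\theta_i:\Gamma\to\PP^1$ for $i>j$ by
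$$\theta_{j+1}=V_j(Y,\lambda),\qquad\theta_{i+1}=V_i(\theta_i^p,\lambda).$$
The height estimate over $k(\Gamma)$ gives $\deg\theta_J=O(D_J/D_j)$.

Every $\lambda_0\in Z\cap B_j$ lies under a point $x$ of some $\Gamma$ with $Y(x)=\eta_j(\lambda_0)^p$. Since the $V_i$ are morphisms over $U'$, we have $\theta_J(x)=\eta_J(\lambda_0)\neq\infty$. So $x$ is a zero of the rational function $\sigma(\theta_J^p,\lambda)$ on $\Gamma$. If this function vanished identically, then $(\theta_J^p,\lambda)$ would define a map $\Gamma\to C$. That map would be separable, because $\lambda$ is separable on $\Gamma$, and yet it would pull $dY$ back to $d(\theta_J^p)=0$. This contradicts \eqref{eq:dY}. So the function has $O(D_J/D_j)$ zeros, and \eqref{eq:old} follows.

\smallskip
\emph{Step 4: conclusion.} As $D_{j+1}\ge3D_j$, the number of points of $Z$ lying in some $B_j$ with $j_0\le j<J$ is
$$O\Big(\sum_j\min(D_j,D_J/D_j)\Big)=O\big(\sqrt{D_J}\big).$$
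For large $s$ this is less than $|Z|$. So some $\lambda\in Z$ satisfies \eqref{eq:good}, and for this $\lambda$ the bundle $E(p^{s-1}w,c(1))$ is semi-stable. Its Frobenius pull-back is a twist of $E(pw^J,c)$, where $c=c(\eta_J(\lambda)^p)$. Proposition \ref{pr:simple}(1) and \eqref{eq:RH} give a map $\varphi$ with
$$\gamma_{pw^J,c}(\varphi)=2-\sum_iw_i=2-\frac6n .$$
The subbundle $N_\varphi$ has the required gap.
\end{proof}

\section{Smaller values of $l$ in even degree}

We now move the zeros of $f$ in the curves of Corollary \ref{cor:even}(1).

\begin{proof}[Proof of Theorem \ref{th:B}]
Write $q=p^s=ad+\eps$ with $\eps=\pm1$, and let $t=(q/d,\dots,q/d)$. By Lemma \ref{le:syz}(1), the curve $z^d=f(x,y)$ whose form $f$ has zeros $P=(P_1,\dots,P_d)$ satisfies $F^{s*}S_X\simeq E(t,P^q)$, with $\deg\pi=d$. Let $\Omega\subset\mathbb A^d$ be the open set of tuples of distinct points for which $F^{(s-1)*}S_X$ is semi-stable.

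By Corollary \ref{cor:even}(1) there are $P^0\in\Omega$ and a map $\varphi_0$ with $\gamma_{t,(P^0)^q}(\varphi_0)=d-3$. It is separable by Lemma \ref{le:gap}(2). By \eqref{eq:RH} we must have $e_h(\varphi_0)=a$ for all $h$ and $\rho(\varphi_0)=0$.

Let $i,j,l$ be as in the theorem, and note that $j<d$. Put $a_h=a+\eps$ for $h\le j$ and $a_h=a$ for $h>j$. Put $\rho=j+2i$ and define $\nu$ by
$$2\nu-2-\sum(a_h-1)=\rho .$$
Then $\nu=\deg\varphi_0+i+j$ if $\eps=1$, and $\nu=\deg\varphi_0+i$ if $\eps=-1$. Let $I\subset\Omega\times\PP^{2\nu+1}$ be the set of $(P,[A,B])$, with $A,B\in H^0(\cO(\nu))$, such that $A-P_h^qB$ vanishes to order at least $a_h$ at $P_h$ for all $h$. It is non-empty, since we can multiply the numerator and denominator of $\varphi_0$ by a form of degree $\nu-\deg\varphi_0$, chosen to vanish at $P^0_1,\dots,P^0_j$ if $\eps=1$. Counting equations gives
\begin{equation}\label{eq:dimI}
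\dim I\ge d+2\nu+1-\sum a_h=3+\rho .
\end{equation}

Consider a point of $I$, and put $\varphi=A/B$ and $e_h=e_h(\varphi)$. The common factor of $A$ and $B$ vanishes to order at least $\max(a_h-e_h,0)$ at $P_h$. The number of its remaining zeros is
$$\mu=\nu-\deg\varphi-\sum\max(a_h-e_h,0)\ge0 .$$
It follows that
\begin{equation}\label{eq:ld}
\gamma_{t,P^q}(\varphi)\ \ge\ -2\nu+\sum\big(2\min(a_h,t_h)-t_h\big)\ =\ d-2-\sum|a_h-t_h|-\rho\ =\ \frac ld,
\end{equation}
with equality if $\mu=0$ and $e_h=a_h$ for all $h$. In particular $\varphi$ is non-constant and separable, by Lemma \ref{le:gap}(2).

We stratify $I$ by the values of $\deg\varphi$ and of the $e_h$. The $P_h^q$ are constant to first order. So a tangent vector to the space of pairs $(P,\varphi)$ with given invariants is a pair $(\dot P,\psi)\in k^d\oplus H^0(\varphi^*T_{\PP^1})$ satisfying
$$\psi+\dot P_h\,\varphi'\equiv0\pmod{(u-P_h)^{e_h}}\qquad\text{for all } h.$$
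These $\sum e_h$ linear conditions are independent. Indeed, if $p\nmid e_h$, the condition of highest order at $P_h$ can be solved for $\dot P_h$. The remaining conditions at $P_h$ involve only $\psi$, and there are at most $\operatorname{ord}_{P_h}d\varphi$ of them. Together they ask a section of $\cO(2\deg\varphi)$ to vanish on a divisor of degree at most $2\deg\varphi-2$.

So the pairs $(P,\varphi)$ form a family of dimension at most $d+2\deg\varphi+1-\sum e_h=3+\rho(\varphi)$. Since $\rho-\rho(\varphi)=2\mu+\sum|a_h-e_h|$, the corresponding stratum of $I$ has dimension at most
$$3+\rho(\varphi)+\mu=3+\rho-\mu-\sum|a_h-e_h| .$$
There are finitely many strata. By \eqref{eq:dimI}, the one with $\mu=0$ and $e_h=a_h$ for all $h$ is non-empty. At its points \eqref{eq:ld} is an equality, so the curve has type $(l,s)$.
\end{proof}

The parity of $d$ enters through the pairing of the four weights in Section 6. We do not expect it to affect the unboundedness of $s$.

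\begin{conjecture}
For every $d\ge4$ and every $p$, smooth plane curves of degree $d$ over $k$ have infinitely many Hilbert--Kunz multiplicities.
\end{conjecture}

\begin{remark}
The conjecture holds for $d=4$ and all $p$ by Theorem \ref{th:A}, and for even $d$ and odd $p$ by Corollary \ref{cor:even}.
\end{remark}

\end{document}
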